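\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Surf}{\mathbf{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\hy}{\hat{y}}
\newcommand{\newword}[1]{\textbf{\textit{#1}}}

\title[Spirals and the poset formula for cluster variables]{Spirals and the poset formula\\ for cluster variables from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pilaud, Reading and Schroll wrote each principal-coefficients cluster variable of a marked surface as a Laurent monomial times a weighted sum over the order ideals of a poset.
We give a short, elementary proof of their theorem for all surfaces, triangulations and taggings.
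We replace a tagged arc by a curve that spirals into punctures, and we sum over the finite order ideals of the possibly infinite fence traced by this curve.
The result is their sum divided by one binomial for each notch.
Its behavior under a flip can be read from a table with three rows, in which tags and degenerate cases play no role.
\end{abstract}

\maketitle

The cluster variables of a marked surface are indexed by tagged arcs \cite{FST,FT}.
They are defined recursively, by flipping one arc of a triangulation at a time, and it is natural to ask for a formula that can be read directly from the arc.

Gregg Musiker, Ralf Schiffler and Lauren Williams gave such formulas using perfect matchings of snake graphs \cite{MSW}, and related the matchings to order ideals \cite{MSWBases}.
Jon Wilson treated notched arcs by means of loop graphs \cite{Wilson}.
Starting from these matching formulas, Ezgi Kantarc{\i} O\u{g}uz and Emine Y{\i}ld{\i}r{\i}m obtained formulas in terms of posets and matrices \cite{OY}, which have since been extended to punctured orbifolds \cite{BKKOY}.
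Vincent Pilaud, Nathan Reading and Sibylle Schroll \cite{PRS} proved a poset formula with no restriction on the surface or the arc.
They check exchange relations case by case in a special configuration, and then reach the general case by lifting hyperbolic metrics and laminations to a cover of part of an opened surface.

The purpose of this paper is to prove their theorem more simply.
The monomial in their formula comes from a curve $\kappa(\alpha)$ that follows the arc $\alpha$ but spirals into punctures.
We show that the sum over order ideals comes from the same curve.
The crossings of $\kappa(\alpha)$ with the triangulation form a fence, that is, a poset whose Hasse diagram is a path.
Each spiral makes this path infinite, and summing geometric series produces all the shapes of poset found in~\cite{PRS}.
The gain is that $\kappa(\alpha)$ avoids the marked points and never coincides with an arc.
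It can only cross a quadrilateral from one side to another, so the effect of a flip is a single local computation.

\begin{example}\label{intro ex}
Triangulate a once-punctured triangle by three arcs $1,2,3$, in counterclockwise order around the puncture, and let $\alpha$ be arc $3$ with a notch at the puncture.
The poset of \cite{PRS} is a chain labeled $1,2$, and $x_\alpha=x_1^{-1}(1+\hy_1+\hy_1\hy_2)$.
The crossings of $\kappa(\alpha)$ form an infinite ascending chain labeled $1,2,3,1,2,3,\dots$, whose finite ideals have total weight
\[
1+\hy_1+\hy_1\hy_2+\hy_1\hy_2\hy_3+\hy_1^2\hy_2\hy_3+\cdots=\frac{1+\hy_1+\hy_1\hy_2}{1-\hy_1\hy_2\hy_3}.
\]
\end{example}

The strategy of fixing the curve and flipping the triangulation is not new.
It underlies the functions that Vladimir Fock and Alexander Goncharov attach to laminations~\cite{FG}.
The closest precedent is the work of Min Huang \cite{Huang1,Huang2}, who proves matching formulas by showing that they are invariant under flips.
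He uses separate index sets for arcs with zero, one and two notches, and constructs bijections between partitions of these sets.
Our flip identity (Proposition~\ref{flip}) has the form of the rule for changing the initial seed in \cite[Section~6]{ca4} and \cite[Lemma~5.2]{DWZ}.
Christof Geiss, Daniel Labardini-Fragoso and Jon Wilson proved its analog for closed curves \cite{GLW}.
Infinite snake graphs occur, for infinite surfaces, in \cite{CF}, and \cite{PRS} explains a notch heuristically as a single trip around the puncture.
The step that we have not found in the literature is the use of the whole spiral (Proposition~\ref{spiral}), which removes the case analysis from the flip.

The paper is organized as follows.

\medskip\noindent
\textit{Section~\ref{sec:theorem}.}
We state the theorem and recall the definitions that enter it.

\medskip\noindent
\textit{Section~\ref{sec:spirals}.}
We express the sum over order ideals through the fence of $\kappa(\alpha)$, and deduce that it respects the switching of tags.

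\medskip\noindent
\textit{Section~\ref{sec:flips}.}
We compute the effect of a flip and prove the theorem.

\medskip

As background we use the combinatorics of tagged triangulations \cite{FST}, shear coordinates \cite[Chapters~12, 13 and~17]{FT}, and the mutation rules for seeds \cite[Sections~2--3]{ca4}.
The facts needed are stated in Sections~\ref{sec:g} and~\ref{sec:proof}.
The proof uses no result of \cite{PRS}, no earlier formula for cluster variables or $\g$-vectors, and no hyperbolic geometry.

\section{The theorem}\label{sec:theorem}

Fix a marked surface $(\Surf,\M)$ in the sense of \cite{FST}.
Call a tagged triangulation \newword{standard} if there is no puncture at which all its arcs are notched.
Switching all tags at a puncture is a symmetry of the model, so as in \cite{PRS} we take the initial triangulation $T$ to be standard.
It then corresponds to an ordinary triangulation $T^\circ$, and we give corresponding arcs the same name.
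The letters $r$ and $\ell$ always denote the interior and exterior edges of a self-folded triangle.
In $T$, the arc $r$ is plain, and $\ell$ is the copy of $r$ that is notched at the interior vertex.

Let $B(T)=(b_{\beta\gamma})$ be the signed adjacency matrix.
To compute $b_{\beta\gamma}$, first replace $\beta$ or $\gamma$, if it is an interior edge, by its exterior edge.
Then count the non-self-folded triangles in which $\gamma$ follows $\beta$ clockwise, and subtract the number in which $\beta$ follows $\gamma$.
Take the cluster algebra with principal coefficients at $T$, with initial cluster variables $x_\gamma$ and coefficients $y_\gamma$, and put $\hy_\gamma=y_\gamma\prod_\beta x_\beta^{b_{\beta\gamma}}$.

\begin{theorem}[{\cite[Theorem~1.1]{PRS}}]\label{main}
The principal-coefficients cluster variable indexed by a tagged arc $\alpha$ is
\[
x_\alpha=\g_\alpha\cdot\sum_I\prod_{e\in I}w(e),
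\]
where $I$ runs over the order ideals of $P_\alpha$.
\end{theorem}

We now recall $\g_\alpha$, $P_\alpha$ and $w$, in notation suited to the proof.
Curves are always taken to be \newword{taut}, meaning in minimal position with respect to the triangulation at hand.

\subsection{The monomial $\g_\alpha$}\label{sec:g}

The curve $\kappa(\alpha)$ follows $\alpha$ except near its ends \cite{Reading}.
At a puncture it spirals in, clockwise if $\alpha$ is plain there and counterclockwise if $\alpha$ is notched.
At a marked point on the boundary it turns clockwise around that point until it meets the boundary.
It does not cross itself.
In terms of its shear coordinates,
\[
\g_\alpha=\prod_{\gamma\in T}x_\gamma^{-b_\gamma(T,\kappa(\alpha))}.
\]

Shear coordinates are defined as follows.
An arc $k\in T^\circ$ that is not an interior edge is the diagonal of a quadrilateral~$Q$.
We regard $Q$ as having four sides, even if some are glued together in $\Surf$.
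A side is \newword{positive} if it follows $k$ clockwise in its triangle, and \newword{negative} otherwise, so the signs alternate around $Q$.
A \newword{passage} is a piece of $\kappa(\alpha)$ that crosses $Q$ from one side to another.
Then $b_k(T,\kappa(\alpha))$ is the number of passages joining the two positive sides, minus the number joining the two negative sides.

The remaining shear coordinates, including those for non-standard triangulations, are fixed by one rule: they are unchanged when the tags of the triangulation and of $\alpha$ are switched together at a puncture \cite[Definition~13.1]{FT}.
If $\alpha\in T$, then $\kappa(\alpha)$ is the mirror image of an elementary lamination \cite[Chapter~17]{FT}.
Its shear coordinates are $-1$ at $\alpha$ and $0$ elsewhere, so $\g_\alpha=x_\alpha$.

\subsection{The poset $P_\alpha$ and its weights}\label{sec:poset}

We write the weights in terms of indeterminates $u_\gamma$ for $\gamma\in T$.
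The map $w$ is obtained by setting $u_\gamma=\hy_\gamma$.
Put
\[
Y_r=u_r/u_\ell\ \text{ for each interior edge $r$},\qquad Y_\gamma=u_\gamma\ \text{ for every other arc $\gamma$}.
\]
Unless stated otherwise, a point on an arc $\gamma$ of $T^\circ$ has weight $Y_\gamma$.

Between consecutive crossings $e$ and $f$ with $T^\circ$, a curve cuts off a corner of a triangle.
Declare $e<f$ if this corner lies to the left as we go from $e$ to $f$, and $e>f$ otherwise.
Equivalently, $e<f$ when the side containing $f$ follows the side containing $e$ clockwise.
These relations generate the \newword{fence} of the curve.
The fence ascends while the curve circles a marked point counterclockwise, and descends while it circles clockwise.

Suppose a simple taut curve enters the monogon bounded by an exterior edge $\ell$.
Either it runs or spirals into the interior vertex, or it crosses $r$ once and leaves, since by winding further it would trap itself.
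In particular, each crossing of $\alpha$ with $r$ lies between two crossings with $\ell$, which is the situation in which \cite{PRS} assigns the weight $\hy_r/\hy_\ell$.

Suppose $\alpha$ has a notched end at a puncture $p$.
Circle $p$ counterclockwise, starting just after this end of $\alpha$, and let $c_1,c_2,\dots$ be the successive crossings with $T^\circ$.
Let $m$ be the number of crossings in one full turn.
Thus $m=1$ exactly when $p$ is the interior vertex of a self-folded triangle.
If the other end of $\alpha$ is also notched, write $q$, $d_1,d_2,\dots$ and $n$ for the same data there.
(Possibly $p=q$.)
Let $\beta$ be the untagged arc underlying $\alpha$.
\begin{enumerate}
\item[(P1)]
If $\beta\notin T^\circ$, start from the fence of $\alpha$.
At each notched end, let $e$ be the crossing nearest to that end.
If $m\ge2$, adjoin the chain $c_1<\dots<c_m$ with the relations $c_1<e<c_m$.
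If $m=1$, adjoin nothing, but change the weight of $e$ from $u_\ell$ to $u_r$.
\item[(P2)]
If $\beta\in T^\circ$ and $\alpha$ has no notch, then $P_\alpha$ is empty.
\item[(P3)]
If $\beta\in T^\circ$ and $\alpha$ has one notch, then $P_\alpha$ is the chain $c_1<\dots<c_{m-1}$.
\item[(P4)]
If $\beta\in T^\circ$ and $\alpha$ has two notches, say $m\ge n$.
If $n\ge2$, take the chains $c_1<\dots<c_{m-1}$ and $d_1<\dots<d_{n-1}$, impose $c_1<d_{n-1}$ and $d_1<c_{m-1}$, and adjoin a minimum and a maximum, each of weight $u_\beta$.
If $n=1$, so that $\beta=r$, take the chain $c_1<\dots<c_{m-1}$ and change the weights of $c_1$ and $c_{m-1}$ from $u_\ell$ to $u_r$.
\end{enumerate}
In (P4) we always have $m\ge3$, because the sphere with three punctures is not a marked surface.

Let $F_\alpha(u)$ be the sum of the weights of the order ideals of $P_\alpha$, where the weight of a set is the product of the weights of its elements.
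It is a polynomial in the $Y_\gamma$, since $u_r=Y_rY_\ell$.
Theorem~\ref{main} asserts that $x_\alpha=\g_\alpha F_\alpha(\hy)$.

\section{Spirals and infinite fences}\label{sec:spirals}

\subsection{The fence of $\kappa(\alpha)$}

Let $K_\alpha$ be the fence of $\kappa(\alpha)$.
We count an endpoint of $\kappa(\alpha)$ on the boundary as an element of $K_\alpha$, with weight $0$.
Let $Z_\alpha$ be the sum of the weights of the \emph{finite} order ideals of $K_\alpha$.
For a puncture $p$, let $\pi_p$ be the product of the $Y_\gamma$ over all ends of arcs of $T^\circ$ at $p$.

\begin{proposition}\label{spiral}
We have
\[
F_\alpha=Z_\alpha\cdot\prod_p(1-\pi_p),
\]
with one factor for each notched end $p$ of $\alpha$.
This holds for formal power series in the $Y_\gamma$, and for positive real $Y_\gamma$ such that every $\pi_p$ is less than $1$.
\end{proposition}

\begin{proof}
Toward a plain end, $K_\alpha$ finishes with a descending chain $f_1>f_2>\cdots$, which is infinite or stops at an element of weight $0$.
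A finite ideal of nonzero weight therefore contains no $f_i$.

Toward a notched end, $K_\alpha$ finishes with the ascending chain $c_1<c_2<\cdots$, and a finite ideal meets it in an initial segment.
Let $C_i$ be the weight of $\{c_1,\dots,c_i\}$, with $C_0=1$, and define $D_j$ likewise.
Since $C_{i+m}=\pi_pC_i$, we have
\begin{equation}\label{geometric}
(1-\pi_p)\sum_{i\ge a}C_i=C_a+\dots+C_{a+m-1}.
\end{equation}
It remains to see how these tails are attached.

(P1)
Here $\kappa(\alpha)$ makes the same crossings as $\alpha$, and at each end it leaves the last triangle through one of the two sides at that end.
At a plain end this gives $e<f_1$, so omitting the $f_i$ puts no condition on $e$.
At a notched end it gives $e>c_1$.
Fix the part $I$ of the ideal that lies in the fence of $\alpha$.
By \eqref{geometric}, a notched tail and its factor $1-\pi_p$ together contribute
\[
C_0+\dots+C_{m-1}\ \text{ if $e\notin I$},\qquad C_1+\dots+C_m\ \text{ if $e\in I$}.
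\]
For $m\ge2$, this is the contribution of the finite chain attached by $c_1<e<c_m$.
For $m=1$, it multiplies the weight $u_\ell$ of $e$ by $C_1=Y_r$, giving $u_r$.

(P2)
The curve crosses $\beta$ at a point $z$ between its two tails, and $K_\alpha$ descends from $z$ in both directions.
So $Z_\alpha=1$.

(P3)
The curve runs alongside $\beta$ through one triangle, cutting off the corner opposite $\beta$, and $K_\alpha$ is $\cdots<f_2<f_1>c_1<c_2<\cdots$.
So $(1-\pi_p)Z_\alpha=C_0+\dots+C_{m-1}=F_\alpha$.

(P4)
The curve crosses $\beta$ at a point $z$ between its two tails, and $K_\alpha$ ascends from $z$ in both directions.
So $Z_\alpha=1+Y_\beta\sum_{i,j\ge0}C_iD_j$.
Since $c_m$ and $d_n$ lie on $\beta$, we have $\pi_p=Y_\beta C_{m-1}$ and $\pi_q=Y_\beta D_{n-1}$.
By \eqref{geometric},
\begin{align*}
(1-\pi_p)(1-\pi_q)Z_\alpha
&=(1-\pi_p)(1-\pi_q)+Y_\beta\sum_{i<m,\ j<n}C_iD_j\\
&=1+Y_\beta\sideset{}{'}\sum_{i<m,\ j<n}C_iD_j+Y_\beta^2\,C_{m-1}D_{n-1},
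\end{align*}
where the prime omits the pairs $(m-1,0)$ and $(0,n-1)$.
For $n\ge2$, these are exactly the pairs forbidden by $d_1<c_{m-1}$ and $c_1<d_{n-1}$, and the two outer terms are the empty and full ideals of $P_\alpha$.
For $n=1$, the expression is $1+Y_r(C_1+\dots+C_{m-2})+Y_r^2C_{m-1}$.
This counts the ideals of the chain $c_1<\dots<c_{m-1}$ with both end weights multiplied by $Y_r$.
In either case it is $F_\alpha$.
\end{proof}

From here on we compute only with $K_\alpha$.

\subsection{Switching tags}

\begin{lemma}\label{tags}
Let $p$ be the interior vertex of a self-folded triangle with edges $r$ and $\ell$.
Switching the tags of $\alpha$ at $p$ (if it has any) changes $F_\alpha$ by interchanging $u_r$ and $u_\ell$.
Moreover, $F_\alpha$ is a polynomial in the $u_\gamma$, with nonnegative coefficients and positive constant term.
\end{lemma}

\begin{proof}
Use Proposition~\ref{spiral}.
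Fix the part $J$ of the ideal that does not lie on $r$, and sum over the elements on $r$.
Each visit of $\kappa(\alpha)$ to the monogon bounded by $\ell$ contributes a factor, in which we include the weights of its crossings with $\ell$.
\begin{itemize}
\item
A visit that leaves again is a chain $e<z<f$ with weights $u_\ell$, $u_r/u_\ell$, $u_\ell$.
It contributes $1$, $u_\ell+u_r$, $0$ or $u_\ell u_r$ according as $J\cap\{e,f\}$ is $\varnothing$, $\{e\}$, $\{f\}$ or $\{e,f\}$.
\item
A clockwise spiral entering at $e\in\ell$ contributes $1$ if $e\notin J$ and $u_\ell$ if $e\in J$.
\item
A counterclockwise spiral entering at $e\in\ell$, taken with its factor $1-\pi_p=1-Y_r$, contributes $1$ if $e\notin J$ and $u_r$ if $e\in J$.
\end{itemize}
The only other place where $u_r$ or $u_\ell$ can occur is in $\pi_q$ for the base point $q$ of $\ell$, through the product $Y_\ell^2Y_r=u_\ell u_r$.
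Switching tags at $p$ only reverses the spirals inside the monogon, so the first claim follows.

None of these factors contains a negative power of $u_\ell$.
This holds for every self-folded triangle, so $F_\alpha$ is a polynomial in the $u_\gamma$.
Its coefficients count ideals of $P_\alpha$, and the empty ideal has weight~$1$.
\end{proof}

For an arbitrary tagged triangulation $U$, define $F^U_\alpha$ by switching the tags of both $U$ and $\alpha$ at each puncture where $U$ has only notches, with each variable following its arc.
Then $F^U_\alpha$ is unchanged when the tags of $U$ and $\alpha$ are switched together at \emph{any} puncture.
Where all tags of $U$ agree, this is the definition.
At any other puncture, the switch interchanges two arcs $r$ and $\ell$ of $U$, and Lemma~\ref{tags} applies.
The matrix $B(U)$ and the shear coordinates of $\kappa(\alpha)$ have the same invariance by definition.

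\section{Flips}\label{sec:flips}

In Sections~\ref{sec:weights} and~\ref{sec:ideals}, $U$ and $U'$ are standard triangulations whose ordinary triangulations differ by a flip.
The flip replaces the diagonal $k$ of a quadrilateral $Q$ by the diagonal $k'$.
Primes mark objects attached to $U'$, while the signs of the sides of $Q$ and the entries $b_{k\gamma}$ refer to $U$.
Write $v=u_k$ and $[a]_+=\max(a,0)$, and relate the two sets of variables by the mutation rule
\begin{equation}\label{mutation}
u'_{k'}=v^{-1},\qquad u'_\gamma=u_\gamma\,v^{[b_{k\gamma}]_+}(1+v)^{-b_{k\gamma}}\quad(\gamma\ne k').
\end{equation}

\subsection{Weights under a flip}\label{sec:weights}

Give each negative side of $Q$ the \newword{multiplier} $s=1+v$, and each positive side the multiplier $t=v/(1+v)$.
Note that
\begin{equation}\label{st}
st=v\qquad\text{and}\qquad t(1+v^{-1})=1.
\end{equation}

\begin{lemma}\label{weights}
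We have $Y_k=v$ and $Y'_{k'}=v^{-1}$.
For any other arc $\gamma$, the weight $Y'_\gamma$ is $Y_\gamma$ times the multipliers of the sides of $Q$ that lie on $\gamma$.
Also $\pi'_p=\pi_p$ for every puncture $p$.
\end{lemma}

\begin{proof}
The first claim holds because $k$ and $k'$ are not interior edges.
For the second there are three cases.

Suppose $\gamma$ is an interior edge in neither triangulation.
Two adjacent sides of $Q$ belong to a common triangle in one of the triangulations, so $\gamma$ cannot occupy both.
Hence all sides on $\gamma$ have the same sign, $b_{k\gamma}$ is their signed number, and the claim is \eqref{mutation}.

Suppose $\gamma=r$ is the interior edge of a self-folded triangle outside $Q$.
Then no side of $Q$ lies on $r$, and $u_r/u_\ell$ is unchanged because $b_{kr}=b_{k\ell}$.

Otherwise $\gamma$ is the interior edge of a self-folded triangle inside $Q$, with exterior edge $k$ or $k'$.
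Then $b_{k\gamma}=0$, so $(Y_\gamma,Y'_\gamma)$ is $(u_\gamma/v,\,u_\gamma)$ or $(u_\gamma,\,u_\gamma v)$ respectively.
The ratio is $v=st$, as required, since $\gamma$ occupies two adjacent sides.

Finally, at each corner of $Q$ located at $p$, the two sides multiply $\pi_p$ by $st=v$.
This is canceled either by the loss of an end of $k$ or by the gain of an end of $k'$.
\end{proof}

\subsection{Order ideals under a flip}\label{sec:ideals}

\begin{proposition}\label{flip}
If $h=b_k(U,\kappa(\alpha))$ is nonnegative, then
\[
F^U_\alpha(u)=(1+u_k)^h\,F^{U'}_\alpha(u').
\]
\end{proposition}

\begin{proof}
Both sides are rational functions, so it suffices to compare them on the nonempty open set where the $Y_\gamma$ are positive and all $\pi_p=\pi'_p$ are less than $1$.
By Proposition~\ref{spiral}, we must show that $Z_\alpha=(1+v)^hZ'_\alpha$ there.
These series have nonnegative terms and may be regrouped freely.

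Draw each passage through $Q$ straight, so that $\kappa(\alpha)$ is taut for both triangulations.
A passage joining the positive sides would cross a passage joining the negative sides.
Since $\kappa(\alpha)$ is simple and $h\ge0$, exactly $h$ passages join the positive sides and none joins the negative sides.
Every other passage cuts off a corner of $Q$.

The fences $K_\alpha$ and $K'_\alpha$ have the same elements off the diagonals, and the same generating relations outside $Q$.
Fix a finite set $J$ of these common elements that is closed downward under the relations outside $Q$.
In each fence, sum over the ideals obtained by adding to $J$ some elements on the diagonal.
By Lemma~\ref{weights}, the weight of $J$ in $K'_\alpha$ is its weight in $K_\alpha$ times one multiplier for each endpoint of a passage that lies in $J$.
(A point on two glued sides is an endpoint of two passages.)
So each of the two sums is the weight of $J$ in $K_\alpha$ times a product of factors, one for each passage.

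The table lists these factors for a passage with endpoints $e$ and $f$, when $J\cap\{e,f\}$ is $\varnothing$, $\{e\}$, $\{f\}$ and $\{e,f\}$, in that order.
The symbol $\bullet$ is the crossing with the diagonal, of weight $v$ in $K_\alpha$ and $v^{-1}$ in $K'_\alpha$.
For a passage that cuts off a corner, we name the endpoints so that $e<f$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cl|cl}
\text{sides of }e,f&\text{in }K_\alpha&\text{factors}&\text{in }K'_\alpha&\text{factors}\\\hline
-,+&e<\bullet<f&1,\ \ 1+v,\ \ 0,\ \ v&e<f&1,\ \ s,\ \ 0,\ \ st\\
+,-&e<f&1,\ \ 1,\ \ 0,\ \ 1&e<\bullet<f&1,\ \ t(1+v^{-1}),\ \ 0,\ \ stv^{-1}\\
+,+&e>\bullet<f&1+v,\ \ v,\ \ v,\ \ v&e<\bullet>f&1,\ \ t,\ \ t,\ \ t^2(1+v^{-1})
\end{array}
\]
By \eqref{st}, the two lists agree in each of the first two rows, and in the third row the left list is $1+v$ times the right list.
All but finitely many passages cut off a corner and miss $J$.
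These contribute $1$ and add no element, so all the ideals counted are finite.
Multiplying over passages and summing over $J$ gives $Z_\alpha=(1+v)^hZ'_\alpha$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

Let $(\mathbb P,\oplus)$ be the tropical semifield generated by the initial coefficients.
A flip of tagged triangulations mutates the signed adjacency matrix \cite[Lemma~9.7]{FST}, so a sequence of flips from $T$ attaches a seed $(x^U,y^U,B(U))$ to each triangulation $U$ along it.
By definition, $x_\alpha$ is the variable indexed by $\alpha$ when such a sequence reaches a triangulation containing $\alpha$.
We use three standard facts about a flip from $U$ to $U'$ that replaces $k$ by $k'$.
Variables without a superscript now refer to $U$.
\begin{enumerate}
\item[(a)]
The exchange relation \cite[Section~2]{ca4} is
$\displaystyle x_kx_{k'}=\frac{1+\hy_k}{1\oplus y_k}\prod_{\gamma}x_\gamma^{[b_{k\gamma}]_+}$.
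\item[(b)]
The tuple $y$ changes by \eqref{mutation} computed in $\mathbb P$.
The tuple $\hy$ changes by \eqref{mutation} computed with ordinary addition \cite[Proposition~3.9]{ca4}.
\item[(c)]
Shear coordinates change like an extra row of the exchange matrix \cite[Theorem~13.5]{FT}.
Thus the coordinate $h$ at $k$ becomes $-h$ at $k'$, and if $h\ge0$, the coordinate at each other arc $\gamma$ increases by $h[b_{k\gamma}]_+$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a sequence of flips from $T$ to a triangulation containing $\alpha$.
For each $U$ in the sequence, put
\[
\g^U_\alpha=\prod_{\gamma\in U}(x^U_\gamma)^{-b_\gamma(U,\kappa(\alpha))}
\qquad\text{and}\qquad
\Phi(U)=\g^U_\alpha\cdot\frac{F^U_\alpha(\hy^U)}{F^U_\alpha|_{\mathbb P}(y^U)},
\]
where the denominator is evaluated in $\mathbb P$.
(This expression is modeled on the separation formula \cite[Corollary~6.3]{ca4}.)
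As noted after Lemma~\ref{tags}, $\Phi(U)$ is unchanged when the tags of $U$ and $\alpha$ are switched together at a puncture, with the seed relabeled accordingly.

We claim that $\Phi(U)=\Phi(U')$ for each flip in the sequence.
Switching tags commutes with flips, so we may assume that $U$ is standard and that $k$ is not an interior edge: if $k=r$, a switch at the interior vertex turns it into $\ell$.
Then $U'$ is the standard triangulation given by the ordinary flip of $U^\circ$ at $k$.
By (c), after interchanging $U$ and $U'$ if necessary, we may also assume that $h=b_k(U,\kappa(\alpha))\ge0$.
Now (c) and (a) give
\[
\frac{\g^{U'}_\alpha}{\g^U_\alpha}
=\Bigl(x_kx_{k'}\prod_\gamma x_\gamma^{-[b_{k\gamma}]_+}\Bigr)^{h}
=\Bigl(\frac{1+\hy_k}{1\oplus y_k}\Bigr)^{h}.
\]
Proposition~\ref{flip} is an identity between subtraction-free expressions, so it holds in every semifield \cite[Section~2]{ca4}.
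By (b),
\[
\frac{F^{U'}_\alpha(\hy^{U'})}{F^U_\alpha(\hy^U)}=(1+\hy_k)^{-h}
\qquad\text{and}\qquad
\frac{F^{U'}_\alpha|_{\mathbb P}(y^{U'})}{F^U_\alpha|_{\mathbb P}(y^U)}=(1\oplus y_k)^{-h}.
\]
These three ratios cancel in $\Phi(U')/\Phi(U)$, which proves the claim.

For the last triangulation $U$ we have $\alpha\in U$.
After switching tags, $U$ is standard and $\alpha$ is plain, so $F^U_\alpha=1$ and $\Phi(U)=\g^U_\alpha=x_\alpha$.
For the first triangulation, the coefficients $y^T$ are the generators of $\mathbb P$.
By Lemma~\ref{tags}, $F_\alpha$ is a polynomial with positive constant term, so its tropical value at these generators is $1$.
Therefore $x_\alpha=\Phi(T)=\g_\alpha F_\alpha(\hy)$.
\end{proof}

\begin{remark}
On a closed surface with exactly one puncture, a notched arc $\alpha$ cannot be reached from $T$ by flips, so it indexes no cluster variable.
It does have a laminated lambda length \cite[Definition~15.3]{FT}, and the formula also holds if $x_\alpha$ is read in that sense.
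To see this, pass to a connected unbranched double cover, which exists because the genus is positive, and which has two punctures.
Lift $T$, $\alpha$, the hyperbolic structure and the laminations, in the spirit of \cite{PRS}.
Lengths and intersection numbers along $\alpha$ are preserved.
So by \cite[Theorem~15.6]{FT}, the laminated lambda length of $\alpha$ is the cluster variable of its lift, specialized by giving both lifts of each $\gamma\in T$ the values $x_\gamma$ and $y_\gamma$.
This specialization carries the monomial and the weighted poset of the lift to those of $\alpha$, so Theorem~\ref{main} on the cover gives the formula.
\end{remark}

\end{document}
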